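\documentclass[]{article}

\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\energy}{\mathcal{E}}
\newcommand{\grr}{\gamma_{\mathrm{RR}}}
\newcommand{\got}{\gamma_{\mathrm{OT}}}
\DeclareMathOperator{\Var}{Var}

\title{Flip-Merge-Transfer: The Exact Accuracy at Which\\
Private AND Yields Oblivious Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

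\begin{document}
\maketitle

\begin{abstract}
Two parties can compute a noisy AND of their bits under differential privacy (DP) by randomized response, and more accurately with oblivious transfer (OT). Haitner, Mazor, Shaltiel and Silbak asked which accuracies require OT. We give the exact answer for reductions that call the private protocol as a channel: an $\eps$-DP AND that is correct with odds $\kappa:1$ yields OT if and only if $2\kappa+1/\kappa>1+2\cosh\eps$. This threshold lies strictly above the accuracy attainable without cryptography. It follows from a criterion for every private computation on two bits, obtained by inverting randomized response and reading the result as an electrical network with signed conductances. The positive direction also holds under computational DP. It shows that, for every $\eps>0$, approaching the accuracy of a trusted curator requires OT for every Boolean function that depends on both parties' inputs.
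\end{abstract}

\section{Introduction}

Sensitive data is often divided between parties who do not trust each other. Differential privacy (DP) \citep{dwork2006} lets them compute together, provided that everything one party sees is private with respect to the other's data. For single bits, the basic method is randomized response (RR) \citep{warner1965}: each party publishes a noisy copy of its bit, and the two copies are merged into an answer. This needs no cryptography, but it is less accurate than a trusted curator.

Secure computation recovers the curator's accuracy \citep{beimel2008,mironov2009}. It relies on oblivious transfer (OT), a strong public-key primitive, so one would like to know how much accuracy can be had before OT becomes necessary. \citet{haitner2019} determined this for XOR up to a constant factor. They left as their first open problem a dichotomy for AND. The AND case matters beyond a single gate, because every Boolean function that depends on both parties contains an AND or an XOR on neighboring inputs.

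In this work, we find the exact threshold for AND. Our starting point is the randomized merge of \citet{hehir2023}, which was designed for distinct-count sketches. They prescribe the law of the merged bit and solve for the merge by applying the Kronecker product of the inverse RR matrices. They stop at the accuracy where a probability in the solution turns negative. We continue past that point. The solution is then a \emph{signed} merge, which cannot be run, but which decides what the computation is good for. Its four entries are conductances on a cycle, and OT can be extracted exactly when this network admits negative energy. A small negative conductance need not produce negative energy. Some accuracies are therefore out of reach of RR and still too weak for OT.

\textbf{Related Work.} \citet{mcgregor2010} and \citet{goyal2013} proved accuracy gaps between two-party DP and the curator model, and \citet{kairouz2015b} showed that RR is optimal for one-bit inputs. \citet{khurana2014} showed that black-box use of key agreement cannot close the gap for Boolean functions. \citet{goyal2016} obtained OT from optimally accurate protocols for functions with an embedded XOR. For XOR with advantage $\Omega(\eps^2)$, \citet{haitner2018} obtained infinitely-often key agreement and \citet{haitner2019} obtained OT. For small $\eps$, the latter result can be applied to an AND protocol with inputs $x,y$ and output $z$, through the correlation between $x$ and $y\oplus z$. This loses an unspecified constant factor and gives nothing for larger $\eps$. \citet{haitner2025} obtained OT from private inner products and asked for characterizations covering more functionalities.

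These OT constructions call the private protocol as a channel and treat the rest of each party's view as leakage, in the tradition of \citet{damgard1999} and \citet{wullschleger2009}. We work in the same setting. Our intermediate regime resembles bound entanglement \citep{horodecki1998} and bound information \citep{pauwels2026}, where a resource can be neither created for free nor distilled.

\textbf{Contributions.} We give a necessary and sufficient condition for a private computation on two bits to force OT, for any finite output set and any two privacy budgets (Theorem~\ref{thm:main}). It amounts to one inequality per output (Lemma~\ref{lem:test}). We solve it in closed form for AND (Theorem~\ref{thm:and}). We also identify the exact worst-case accuracy above which every Boolean function of both parties forces OT, and show that it is strictly below the curator's (Theorem~\ref{thm:worst} and Corollary~\ref{cor:all}).

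\textbf{Outline.} Section~\ref{sec:background} defines the problem and Section~\ref{sec:merges} introduces signed merges. Section~\ref{sec:ot} gives the criterion, which Section~\ref{sec:thresholds} evaluates for Boolean operations. Section~\ref{sec:discussion} discusses its scope. Proofs appear in the appendix.

\textbf{Notation.} For a bit $x$, we write $\bar x=1-x$. The budgets $\eps_1,\eps_2>0$ are constants, and $\lambda_i=e^{\eps_i}$. We use $\otimes$ for the Kronecker product and $\oplus$ for XOR. Two distributions are $\eta$-close if their statistical distance is at most $\eta$.

\section{Background and Problem Setup}
\label{sec:background}

A \emph{channel} takes a bit $x$ from Alice and a bit $y$ from Bob. It returns views $V_1$ to Alice and $V_2$ to Bob, drawn from a finitely supported joint law that depends on $(x,y)$. Each view contains its owner's input and a common output $z$ from a fixed finite set. The \emph{table} of the channel is $P^z(x,y)=\Pr(z\mid x,y)$.

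\begin{definition}
\label{def:private}
A channel is \textbf{private} if, for all $x,y,v$,
\[
\Pr(V_2=v\mid x,y)\le\lambda_1\Pr(V_2=v\mid\bar x,y),
\qquad
\Pr(V_1=v\mid x,y)\le\lambda_2\Pr(V_1=v\mid x,\bar y).
\]
A table is \textbf{private} if $P^z(x,y)\le\lambda_1P^z(\bar x,y)$ and $P^z(x,y)\le\lambda_2P^z(x,\bar y)$ for all $x,y,z$.
\end{definition}

All parties are semi-honest. In OT, Alice holds uniform bits $m_0,m_1$, while Bob holds a uniform bit $c$ and outputs a bit $m'$. A protocol has \emph{error $\eta$} if $\Pr(m'\ne m_c)\le\eta$, the pair $(V_1,c)$ is $\eta$-close to $(V_1,U)$, and $(V_2,m_{\bar c})$ is $\eta$-close to $(V_2,U)$. Here $U$ is a fresh uniform bit and $V_1,V_2$ are the views of the whole protocol.

\begin{definition}
\label{def:forces}
A set $\pcal$ of private tables \textbf{forces OT} if, for every $\eta>0$, some protocol with a bounded number of channel calls implements OT with error $\eta$ over every private channel whose table lies in $\pcal$.
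\end{definition}

The protocol may communicate freely, choose its inputs adaptively, and read the views. It must be chosen before the channel. A construction tailored to the full law of the views is covered by completeness theorems such as that of \citet{kilian2000}, but need not be efficient when the views come from a cryptographic protocol \citep[see][]{haitner2019}.

An efficient protocol with a common output is \emph{computationally private} if the inequalities of Definition~\ref{def:private} hold, up to a negligible additive term, for the acceptance probability of every polynomial-size circuit applied to the view. We use two known results for this setting only.

\begin{fact}[\citealp{mironov2009}]
\label{fact:dense}
Suppose every polynomial-size test accepts the ensembles $X_0,X_1$ with probabilities that are within a factor $e^\eps$ of each other, up to a negligible term. Then there are ensembles $\tilde X_0,\tilde X_1$, pointwise within a factor $e^\eps$ of each other, such that each $\tilde X_i$ is computationally indistinguishable from $X_i$.
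\end{fact}

\begin{fact}[\citealp{wullschleger2007}]
\label{fact:amplify}
There is a constant $\eta_0>0$ such that an efficient OT protocol with error $\eta_0$, with closeness measured by polynomial-size distinguishers, implies computationally secure semi-honest OT.
\end{fact}

\section{Signed Merges}
\label{sec:merges}

RR with budget $\eps_i$ has the transition matrix and inverse
\[
K_i=\frac1{\lambda_i+1}\begin{bmatrix}\lambda_i&1\\1&\lambda_i\end{bmatrix},
\qquad
K_i^{-1}=\frac1{\lambda_i-1}\begin{bmatrix}\lambda_i&-1\\-1&\lambda_i\end{bmatrix}.
\]
Suppose the parties publish noisy copies $a,b$ of $x,y$ and output $z$ with probability $t^z(a,b)$. The resulting table is $P^z=(K_1\otimes K_2)t^z$. Following \citet{hehir2023}, we solve this equation for $t^z$, but we keep the solution whatever its signs.

\begin{definition}
The \textbf{signed merge} of a table $P$ is $t^z=(K_1^{-1}\otimes K_2^{-1})P^z$.
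\end{definition}

We always have $\sum_z t^z(a,b)=1$. The known optimality of RR \citep{goyal2013,kairouz2015b} takes the following form.

\begin{lemma}
\label{lem:plain}
A table is realized by a private protocol that uses only communication if and only if its signed merge is nonnegative.
\end{lemma}

Inverting on one side alone gives
\[
R^z(a,y)=\sum_bK_2(y,b)\,t^z(a,b)=\frac{\lambda_1P^z(a,y)-P^z(\bar a,y)}{\lambda_1-1},
\qquad
L^z(x,b)=\sum_aK_1(x,a)\,t^z(a,b).
\]
Both are nonnegative exactly when $P$ is private. So each noisy bit has a true probability law, even when the pair has only a signed one. We can therefore hand each bit to the opposite party.

\begin{definition}
The \textbf{canonical channel} $C_P$ of a private table draws $z$ from $P$. Given $(x,y,z)$, it draws bits $a,b$ independently, with
\[
\Pr(z,a\mid x,y)=K_1(x,a)R^z(a,y),
\qquad
\Pr(z,b\mid x,y)=K_2(y,b)L^z(x,b).
\]
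The views are $V_1=(x,z,b)$ and $V_2=(y,z,a)$. We call $a$ and $b$ the \textbf{leaked bits}.
\end{definition}

The next lemma is a version of the universality of RR \citep{kairouz2015a}.

\begin{lemma}
\label{lem:canonical}
$C_P$ is private. In any channel with table $P$, if a party's view satisfies its inequality in Definition~\ref{def:private}, then that view can be sampled from the same party's view in $C_P$.
\end{lemma}

\section{From Merges to Oblivious Transfer}
\label{sec:ot}

Place the two values of $a$ and the two values of $b$ on a four-cycle. For potentials $f,g:\{0,1\}\to\R$, define the energy
\[
\energy_{z,x,y}(f,g)=\sum_{a,b}K_1(x,a)K_2(y,b)\,t^z(a,b)\,\bigl(f(a)-g(b)\bigr)^2 .
\]

\begin{definition}
A table is \textbf{passive} if $\energy_{z,x,y}(f,g)\ge0$ for all $z,x,y,f,g$, and \textbf{active} otherwise.
\end{definition}

The passive tables form a compact convex set. They are private, as one sees by giving a single vertex potential $1$ and the others potential $0$.

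\begin{theorem}
\label{thm:main}
A compact set $\pcal$ of private tables forces OT if and only if it contains no passive table. In that case, every computationally private protocol whose table lies in $\pcal$ for all large security parameters implies computationally secure semi-honest OT.
\end{theorem}

The criterion is easy to check. As in \citet{zelazo2014}, a negative conductance is harmless if its resistance, in absolute value, is at least that of the rest of the cycle.

\begin{lemma}
\label{lem:test}
A table is passive if and only if, for each $z$, either $t^z\ge0$, or $t^z$ has one negative entry $t^z(a,b)$ and three positive entries, and
\begin{equation}
\label{eq:test}
\frac1{|t^z(a,b)|}\ \ge\ \frac{\lambda_2}{t^z(a,\bar b)}+\frac{\lambda_1}{t^z(\bar a,b)}+\frac{\lambda_1\lambda_2}{t^z(\bar a,\bar b)} .
\end{equation}
\end{lemma}

\subsection{Passive Tables}

Passivity says that the signed law of $(a,b)$ obeys the Cauchy--Schwarz inequality. This property survives Kronecker products, by the argument that tensorizes maximal correlation \citep{witsenhausen1975}. It then constrains protocols of any length.

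\begin{theorem}
\label{thm:correlation}
Let $P$ be passive. Consider a protocol over $C_P$ in which Alice outputs $\phi\in\R$, Bob outputs $\psi\in\R$, and neither party's actions depend on the leaked bits. With $V_1,V_2$ denoting the full views, leaked bits included,
\[
\E[\phi\psi]^2\ \le\ \E\bigl[\E[\phi\mid V_2]^2\bigr]\cdot\E\bigl[\E[\psi\mid V_1]^2\bigr].
\]
\end{theorem}

Ideal OT violates this inequality: for $\phi=(-1)^{m_0}$ and $\psi=(-1)^{m'}1(c=0)$, the two sides are $1/4$ and $1/8$. To handle protocols that do read their views, we encode the leaked bits by a random permutation chosen after the protocol.

\subsection{Active Tables}

From an active table we distill a nearly ideal binary symmetric channel, which gives OT by the method of \citet{crepeau1988}. Let $N$ be a fresh bit with $\Pr(N=1)=q=(1-e^{-2})/2$.

\begin{theorem}
\label{thm:distill}
Let $P$ be private and active, and let $\eta>0$. There are a neighborhood of $P$ and a protocol with output bits $O_1,O_2$ with the following properties. The protocol makes a bounded number of calls and uses only their inputs and outputs. Over any channel with table in the neighborhood, $(V_i,O_1\oplus O_2)$ is $\eta$-close to $(V_i,N)$ for each party $i$ whose channel view satisfies its inequality in Definition~\ref{def:private}.
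\end{theorem}

The construction has two stages. In the first, each party picks a secret label and uses it to tilt a long block of inputs, in a direction given by the negative-energy potentials. This is a form of advantage distillation \citep{maurer1993}, which \citet{haitner2019} also use. We weight the labels so that they rarely coincide, and so that a coincidence almost always goes unnoticed by both parties. In the second stage, the parties take the XOR of enough labels to expect one coincidence. The resulting noise has constant probability, and neither view says much about it.

\section{Thresholds for Boolean Operations}
\label{sec:thresholds}

We now take $\eps_1=\eps_2=\eps$ and $\lambda=e^\eps$.

\subsection{Equal Accuracy on All Inputs}

As in \citet{haitner2019}, suppose the output equals $x\land y$ with the same probability on every input. Write this probability as $\kappa/(1+\kappa)$, where $1\le\kappa\le\lambda$. A curator attains $\kappa=\lambda$.

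\begin{theorem}
\label{thm:and}
The AND table with odds $\kappa$ is realizable without cryptography if and only if $\kappa\le\lambda^2/(2\lambda-1)$. It forces OT if and only if
\[
2\kappa+\frac1\kappa>1+2\cosh\eps .
\]
The second threshold is strictly larger than the first for every $\eps>0$.
\end{theorem}

The first threshold is the one attained by the merge of \citet{hehir2023}. Table~\ref{tab:and} lists some values. The same thresholds hold for OR, by relabeling.

\begin{table}[ht]
\centering
\caption{Probability of a Correct Output for Private AND}
\label{tab:and}
\vskip 0.1in
\begin{tabular}{cccc}
\hline
$e^\eps$ & Best without cryptography & OT threshold & Curator\\
\hline
$1.5$ & $0.5294$ & $0.5344$ & $0.6000$\\
$2$   & $0.5714$ & $0.5817$ & $0.6667$\\
$3$   & $0.6429$ & $0.6557$ & $0.7500$\\
$10$  & $0.8403$ & $0.8452$ & $0.9091$\\
\hline
\end{tabular}
\end{table}

\begin{remark}
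\label{rem:xor}
XOR has no intermediate regime. Its signed merge is
$t^z(a,b)=\frac12+\frac12(-1)^{z+a+b}\,\frac{\kappa-1}{\kappa+1}\bigl(\frac{\lambda+1}{\lambda-1}\bigr)^2$,
so negative entries appear in pairs. By Lemma~\ref{lem:test}, the table is active as soon as they do, namely when the accuracy exceeds $(\lambda^2+1)/(\lambda+1)^2$.
\end{remark}

\subsection{Worst-Case Accuracy and General Functions}

Following \citet{goyal2013}, one may instead require accuracy \emph{at least} $\gamma$ on every input. They showed that the best value for AND without cryptography is $\grr=\lambda(\lambda^2+\lambda+2)/(\lambda+1)^3$. Define
\[
\got=\max_{P\text{ passive}}\ \min_{x,y}\ P^{x\land y}(x,y).
\]
This is a semidefinite program in the four entries of $t^1$.

\begin{theorem}
\label{thm:worst}
The private tables that compute AND with accuracy at least $\gamma$ force OT if and only if $\gamma>\got$. Moreover, $\grr<\got<\lambda/(\lambda+1)$.
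\end{theorem}

For inputs of several bits, privacy is required when one bit of a party's input changes.

\begin{corollary}
\label{cor:all}
Let $F:\{0,1\}^{d_1}\times\{0,1\}^{d_2}\to\{0,1\}$ depend on both arguments, and let $\gamma>\got$. A computationally $\eps$-DP protocol that computes $F$ with accuracy at least $\gamma$ on every input implies computationally secure semi-honest OT.
\end{corollary}

\section{Discussion and Conclusion}
\label{sec:discussion}

The signed merge sorts private computations on two bits into three classes. If it is nonnegative, RR suffices. If it has negative energy, the computation yields OT. In the remaining cases, the computation needs cryptography but does not force OT. For AND, all three classes occur at every privacy level.

The two directions have different scopes. The positive direction applies to arbitrary computationally private protocols. The negative direction concerns reductions in the sense of Definition~\ref{def:forces}. It does not exclude a construction that depends on the code of a particular protocol, and it is not an oracle separation. We have also assumed constant budgets and a common output.

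Our criterion uses the fact that one invertible matrix describes the worst leakage about a bit. For larger inputs there is in general no such matrix. Finding the exact threshold of each individual function of many bits remains open.

\appendix

\section{Proofs of Main Results}

\subsection{Proofs of Results in Section~\ref{sec:merges}}

Both proofs use the following observation. A vector $\ell\in\R^2_{\ge0}$ has entries within a factor $\lambda_i$ of each other if and only if $K_i^{-1}\ell\ge0$.

\begin{proof}[Proof of Lemma~\ref{lem:plain}]
If the merge is nonnegative, the parties publish $a$ and $b$, and Alice samples and announces $z$.

Conversely, take a private protocol and append $z$ to its transcript $\tau$. This reveals nothing new to either party. The probability of $\tau$ factors as $\alpha_\tau(x)\beta_\tau(y)$. Both views contain $\tau$, so $K_1^{-1}\alpha_\tau\ge0$ and $K_2^{-1}\beta_\tau\ge0$ for every transcript that can occur. Hence
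$t^z=\sum_\tau(K_1^{-1}\alpha_\tau)\otimes(K_2^{-1}\beta_\tau)\ge0$,
where the sum is over transcripts ending in $z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:canonical}]
By symmetry we treat only Bob. The law of his canonical view depends on $x$ only through the factor $K_1(x,a)$, which gives privacy.

Now let $v$ be a view of Bob in another channel, with input $y$ and output $z$. Privacy gives $\Pr(v\mid x,y)=\sum_aK_1(x,a)c_v(a)$ with $c_v\ge0$. Summing over such $v$ and inverting $K_1$ gives $\sum_vc_v(a)=R^z(a,y)$. Given $(y,z,a)$, sample $v$ with probability $c_v(a)/R^z(a,y)$. The result has law $\Pr(v\mid x,y)$ for both values of $x$.
\end{proof}

\subsection{Proofs of Results in Section~\ref{sec:ot}}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Fix $z,x,y$ and put $M(a,b)=K_1(x,a)K_2(y,b)t^z(a,b)$. The numbers $d_{ab}=(-1)^{a+b}(f(a)-g(b))$ range over all quadruples with sum zero, and the energy is $\sum M(a,b)d_{ab}^2$.

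If one entry of $M$ is negative and another is nonpositive, setting $d=1$ and $d=-1$ on these entries, and $0$ elsewhere, gives negative energy. Suppose instead that $M(a,b)<0$ and the other three entries are positive, and let $S$ be the sum of their reciprocals. By Cauchy--Schwarz, the least energy for a given $d_{ab}$ is $(M(a,b)+1/S)d_{ab}^2$. So the energy is nonnegative if and only if $1/|M(a,b)|\ge S$.

Multiply this condition by $K_1(x,a)K_2(y,b)$. The left side becomes $1/|t^z(a,b)|$. The right side is largest at $(x,y)=(a,b)$, where it equals the right side of \eqref{eq:test}.
\end{proof}

Call a matrix $M$ passive if $\sum M(a,b)(f(a)-g(b))^2\ge0$ for all $f,g$.

\begin{fact}
\label{fact:tensor}
A Kronecker product of passive matrices is passive.
\end{fact}
\begin{proof}
Let $D_r,D_c$ be the diagonal matrices of row and column sums of $M$. Passivity reads $2f^TMg\le f^TD_rf+g^TD_cg$. It implies $D_r,D_c\ge0$ and, by rescaling $f$,
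\[
|f^TMg|\le\|D_r^{1/2}f\|\,\|D_c^{1/2}g\| .
\]
Thus $M$ is passive if and only if $D_r,D_c\ge0$ and $M=D_r^{1/2}WD_c^{1/2}$ for some $W$ of operator norm at most $1$. Row sums, column sums and operator norms all multiply under Kronecker products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correlation}]
Let $r_1,r_2$ be the parties' private coins, including any random inputs. Let $\tau$ record all messages and channel outputs $z_1,\dots,z_n$. Alice's channel inputs $x_i$ and her output $\phi$ are functions of $(r_1,\tau)$, and likewise for Bob. There are nonnegative functions $\alpha,\beta$ with
\[
\Pr(r_1,r_2,\tau)=\alpha(r_1,\tau)\,\beta(r_2,\tau)\prod_iP^{z_i}(x_i,y_i).
\]
For strings $\mathbf a,\mathbf b\in\{0,1\}^n$, define the signed weight
\[
w(r_1,r_2,\tau,\mathbf a,\mathbf b)=\alpha(r_1,\tau)\,\beta(r_2,\tau)\prod_iK_1(x_i,a_i)K_2(y_i,b_i)\,t^{z_i}(a_i,b_i).
\]
Summing $w$ over $\mathbf b$ gives the true law of $(r_1,r_2,\tau,\mathbf a)$. Summing over $\mathbf a$ gives the true law of $(r_1,r_2,\tau,\mathbf b)$.

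The weight depends on $r_1$ only through $h(r_1,\tau,\mathbf a)=\alpha(r_1,\tau)\prod_iK_1(x_i,a_i)$. Therefore
\[
\E[\phi\mid V_2]=f_\tau(\mathbf a):=\frac{\sum_{r_1}h(r_1,\tau,\mathbf a)\,\phi(r_1,\tau)}{\sum_{r_1}h(r_1,\tau,\mathbf a)},
\]
and similarly $\E[\psi\mid V_1]=g_\tau(\mathbf b)$. For the same reason, summing first over $r_1$ and $r_2$ shows that
\[
\E[\phi\psi]=\sum w\,\phi\psi=\sum w\,f_\tau(\mathbf a)g_\tau(\mathbf b).
\]
For fixed $(r_1,r_2,\tau)$, the weight is a nonnegative multiple of a Kronecker product of passive matrices. By Fact~\ref{fact:tensor},
\[
0\le\sum w\,\bigl(f_\tau(\mathbf a)-g_\tau(\mathbf b)\bigr)^2
=\E\bigl[\E[\phi\mid V_2]^2\bigr]+\E\bigl[\E[\psi\mid V_1]^2\bigr]-2\E[\phi\psi].
\]
This holds for every real multiple of $\phi$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distill}]
We analyze $C_P$ first and pass to other channels at the end.

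\textit{(Test functions)} Choose $z,f,g$ with $\energy_{z,x,y}(f,g)<0$ for some $x,y$. Then $P^z\ne0$, so by privacy all its entries are positive. By continuity there are distributions $\mu,\nu$ on $\{0,1\}$, with full support, such that
\begin{equation}
\label{eq:negative}
\sum_{x,y}\mu(x)\nu(y)\,\energy_{z,x,y}(f,g)<0 .
\end{equation}
Let $\E_0$ denote expectation for one call with independent inputs $x\sim\mu$, $y\sim\nu$, conditioned on output $z$. Put $\tilde\mu=K_1\mu$ and $\tilde\nu=K_2\nu$. Define functions $\phi,\psi$ of a bit by
\[
\mu\phi=K_1^{-1}(\tilde\mu f),\qquad \nu\psi=K_2^{-1}(\tilde\nu g),
\]
with products taken entrywise. Then $\E_0[\phi(x)\mid y,a]=f(a)$ and $\E_0[\psi(y)\mid x,b]=g(b)$.

The signed weight $w(a,b)=\tilde\mu(a)\tilde\nu(b)t^z(a,b)/\Pr(z)$ has the laws of $a$ and $b$ as its marginals, and $\sum wfg=\E_0[\phi\psi]$. So \eqref{eq:negative} says that
\begin{equation}
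\label{eq:margin}
\E_0f^2+\E_0g^2-2\Gamma<0,\qquad\text{where }\Gamma=\E_0[\phi\psi].
\end{equation}
Subtract $\E_0f$ from $f$ and $\phi$, and $\E_0g$ from $g$ and $\psi$. This lowers the left side of \eqref{eq:margin} by $(\E_0f-\E_0g)^2$. We may thus assume that all four functions have mean zero.

For small $\theta>0$, let $D_1=-\E_0\log(1+\theta f)$ and $D_2=-\E_0\log(1-\theta g)$. Both are nonnegative by Jensen's inequality, and
\[
D_1+D_2=\tfrac12\theta^2(\E_0f^2+\E_0g^2)+O(\theta^3).
\]
By \eqref{eq:margin}, we can fix $\theta$ with $\theta|\phi|,\theta|\psi|\le1/2$, and numbers $A_1>D_1$ and $A_2>D_2$, such that
\begin{equation}
\label{eq:rates}
e^{A_1+A_2}(1-\theta^2\Gamma)<1 .
\end{equation}

\textit{(Blocks)} Alice draws a label $s_1\in\{0,1\}$ and inputs $x_1,\dots,x_n$. Independently, Bob draws $s_2$ and $y_1,\dots,y_n$. Their respective probabilities are proportional to
\[
e^{nA_1s_1}\prod_i\mu(x_i)\bigl(1+s_1\theta\phi(x_i)\bigr)
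\qquad\text{and}\qquad
e^{nA_2s_2}\prod_i\nu(y_i)\bigl(1-s_2\theta\psi(y_i)\bigr).
\]
They make the $n$ calls and accept the block if every output is $z$. Otherwise they start afresh. Rejected blocks are independent of the accepted one.

In an accepted block, the label pairs $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$ have probabilities proportional to
\[
1,\qquad e^{nA_1},\qquad e^{nA_2},\qquad e^{n(A_1+A_2)}(1-\theta^2\Gamma)^n .
\]
Let $H$ be the event $s_1=s_2$, and let $\delta=\Pr(H)>0$. As $n\to\infty$, we have $\delta\to0$ because $A_1>0$. Also $\Pr(s_1=s_2=0\mid H)\to1$ by \eqref{eq:rates}.

Let $\pi$ be the conditional probability of $H$ given Bob's view. When $s_2=0$, Bayes' rule gives
\[
\pi=\Bigl(1+e^{nA_1}\prod_i\bigl(1+\theta f(a_i)\bigr)\Bigr)^{-1}.
\]
Given $s_1=s_2=0$, the $a_i$ are independent and distributed as under $\E_0$. Since $A_1>D_1$, the law of large numbers gives $\pi\to0$ in probability under this conditioning. Hence $\rho:=\E[\pi\mid H]\to0$. Note also that $\E\pi=\delta$ and $\E\pi^2=\E[\pi\,1(H)]=\delta\rho$. The same argument applies to Alice, using $A_2>D_2$.

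\textit{(Parities)} Generate $m=\lceil1/\delta\rceil$ accepted blocks. Let $O_1$ be the XOR of the labels $s_1$, and $O_2$ the XOR of the bits $\bar s_2$. Then $O_1\oplus O_2$ is the parity of the number of blocks in which $H$ occurs. Given Bob's view, its bias is
\[
B=\E\bigl[(-1)^{O_1\oplus O_2}\mid V_2\bigr]=\prod_{j=1}^m(1-2\pi_j),
\]
where the $\pi_j$ are independent copies of $\pi$. We have $\E B=(1-2\delta)^m\to e^{-2}$. Since $u^m-v^m\le m(u-v)$ for $0\le v\le u\le1$,
\[
\Var B=\bigl(\E(1-2\pi)^2\bigr)^m-(1-2\delta)^{2m}\le4m\Var\pi\le4m\delta\rho\le8\rho\to0 .
\]
The distance between $(V_2,O_1\oplus O_2)$ and $(V_2,N)$ equals $\frac12\E|B-e^{-2}|$, so it tends to zero. The same holds for Alice.

\textit{(Other channels)} Fix $n$ so that both distances are below $\eta/4$. Cap the number of attempts, with default outputs on failure, so that the failure probability is below $\eta/8$. Both distances are then below $\eta/2$.

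Keep this protocol fixed and replace $P$ by a table $P'$. The distance for Bob's canonical view is a finite sum of absolute values of polynomials in $P'$. It is therefore below $\eta$ near $P$, wherever the matrices $R^z$ of $P'$ are nonnegative. Bob's inequality in Definition~\ref{def:private} ensures this nonnegativity. By the proof of Lemma~\ref{lem:canonical}, it also makes his actual view a post-processing of the canonical one, which cannot increase the distance. Alice's side is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{(Necessity)} Let $P\in\pcal$ be passive. First consider an OT protocol over $C_P$ that has error $\eta\le1/22$ and ignores the leaked bits. Put $\phi=(-1)^{m_0}$ and $\psi=(-1)^{m'}1(c=0)$.

Correctness gives $\E[\phi\psi]\ge\frac12-2\eta$. Splitting on $c$ and using the secrecy of $m_{\bar c}$ gives $\E[\E[\phi\mid V_2]^2]\le\frac12+2\eta$. Next, $|\E[\psi\mid V_1]|\le p:=\Pr(c=0\mid V_1)$, where $\E p=\frac12$ and $\E|p-\frac12|\le\eta$. Hence $\E p^2\le\frac14+\frac\eta2$. Theorem~\ref{thm:correlation} now gives
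\[
\bigl(\tfrac12-2\eta\bigr)^2\le\bigl(\tfrac12+2\eta\bigr)\bigl(\tfrac14+\tfrac\eta2\bigr),
\]
which is false for $\eta\le1/22$.

Now suppose that a protocol with at most $n$ calls, which may read its views, has error $1/25$ over every private channel with table $P$. For a permutation $\sigma$ of $\{0,1\}\times\{1,\dots,T\}$, modify $C_P$ by replacing each leaked bit $\ell$ with the tag $\sigma(\ell,u)$, where $u$ is fresh and uniform. The modified channel is private and has table $P$. For fixed $\sigma$ the tags determine the leaked bits, so we may add those bits to the views without changing the error. The three OT conditions then also hold after averaging over a uniform $\sigma$.

In the averaged experiment, as long as no value of $u$ repeats, each new tag is uniform among the unused tags, whatever bit it encodes. There are at most $2n$ tags. The experiment is therefore $(4n^2/T)$-close to one in which the tags are independent and uniform. The parties can draw such tags themselves. This gives a protocol over $C_P$ that ignores the leaked bits and has error $1/25+8n^2/T$. For large $T$, this contradicts the previous paragraph.

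\textit{(One sampler for all tables)} Suppose every table in $\pcal$ is active, and fix $\eta'>0$. Theorem~\ref{thm:distill} gives, for each $P\in\pcal$, a protocol that works with distance $\eta'$ on a closed ball of radius $r_P$ in the maximum norm. Cover $\pcal$ by finitely many balls with centers $P_j$ and radii $r_{P_j}/4$, and let $r=\min_jr_{P_j}$.

Using calls on public inputs, the parties estimate the table to within $r/4$, except with probability $\eta'$. They then run the protocol of a center $P_j$ that lies within $3r_{P_j}/4$ of the estimate. If the estimate is accurate and the true table is within $r/4$ of $\pcal$, such a center exists, and the true table is within $r_{P_j}$ of it. The combined sampler thus satisfies the conclusion of Theorem~\ref{thm:distill}, with distance $2\eta'$, on a neighborhood of $\pcal$.

\textit{(Sufficiency)} The parties run the sampler to obtain $J$ groups of $2k$ pairs $(O_1,O_2)$. In each group, Alice announces the XOR of her first bit with each of her other bits. Bob learns the group's noise vector up to complementation. He calls the group \emph{good} if this vector is constant, and \emph{bad} if it has weight $k$. He picks a random good group and a random bad group, and sends their indices with the good one in position $c$. If either kind is missing, he sends a uniform pair of distinct indices. Alice sends $m_0$ and $m_1$, masked by her first bits in the two named groups. Bob unmasks $m_c$ with his own first bit in the good group.

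Suppose the noise bits were independent copies of $N$, independent of the sampler view of the party under consideration. By exchangeability of the groups, Bob's message is then a uniform pair of distinct indices, independent of $c$ and of Alice's view. In a bad group the two possible noise vectors are equally likely, so $m_{\bar c}$ is perfectly hidden. In a good group Bob errs with probability at most $(q/(1-q))^{2k}$. Choosing first $k$ and then $J$ makes the error at most $\eta/2$.

With the real sampler, the joint law of a party's view and the noise is $4kJ\eta'$-close to this ideal one. The error increases by at most twice that amount. Taking $\eta'=\eta/(16kJ)$ shows that $\pcal$ forces OT.

\textit{(Computational privacy)} Run the construction with $\eta=\eta_0/2$, using the given protocol as the channel. It makes a constant number of calls. Rounding its finitely many coin probabilities to dyadic rationals changes the error by an arbitrarily small amount, so it is efficient. Its correctness depends only on the table, and so holds as it does over the canonical channel.

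For secrecy against Bob, apply Fact~\ref{fact:dense} to his views on $x=0$ and $x=1$, for each $y$. Alice uses only her inputs and the outputs $z$, which can be read from Bob's views. By a hybrid argument, replacing those views with the simulated ones changes $(V_2,m_{\bar c})$ indistinguishably. The simulated views satisfy Bob's inequality in Definition~\ref{def:private}. Their table is negligibly close to the real one, since $z$ is efficiently computable from a view. These are the only properties used above for secrecy against Bob. Alice's side is symmetric. The protocol therefore has error at most $\eta_0$ against polynomial-size distinguishers for all large security parameters, and Fact~\ref{fact:amplify} applies.
\end{proof}

\section{Proofs for Boolean Operations}

\begin{proof}[Proof of Theorem~\ref{thm:and}]
Let $\zeta=(\kappa-1)/(\kappa(\lambda-1)^2)$. The inverse RR matrix fixes $(1,1)^T$ and maps $(0,1)^T$ to $(-1,\lambda)^T/(\lambda-1)$. Hence
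\[
t^0=\frac{\kappa}{1+\kappa}\begin{bmatrix}1-\zeta&1+\lambda\zeta\\1+\lambda\zeta&1-\lambda^2\zeta\end{bmatrix},
\qquad
t^1=\frac{1}{1+\kappa}\begin{bmatrix}1+\kappa\zeta&1-\lambda\kappa\zeta\\1-\lambda\kappa\zeta&1+\lambda^2\kappa\zeta\end{bmatrix}.
\]
Thus $t^0\ge0$ if and only if $\zeta\le\lambda^{-2}$, that is, $\kappa\le\lambda^2/(2\lambda-1)$. Also $t^1\ge0$ if and only if $\kappa\le\lambda-1+1/\lambda$.

If $\zeta\ge1$, then $t^0$ fails the test of Lemma~\ref{lem:test}. If $\lambda^{-2}<\zeta<1$, the test reads
\[
\frac1{\lambda^2\zeta-1}\ge\frac{2\lambda}{1+\lambda\zeta}+\frac{\lambda^2}{1-\zeta}.
\]
After clearing denominators and dividing by $(\lambda+1)^2$, this becomes
\[
G(\zeta):=\lambda(\lambda-1)^2\zeta^2+(\lambda^2-\lambda+1)\zeta-1\le0 .
\]
The function $G$ increases on $[0,\infty)$, with $G(\lambda^{-2})=-(\lambda-1)/\lambda^3<0$ and $G(1)>0$. So in all cases $t^0$ passes the test if and only if $G(\zeta)\le0$, and this range strictly contains $[0,\lambda^{-2}]$. Substituting for $\zeta$ gives
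\[
\frac{\kappa(\lambda-1)^2}{\lambda}\,G(\zeta)=2\kappa+\frac1\kappa-\Bigl(\lambda+1+\frac1\lambda\Bigr).
\]
If this is nonpositive, then $\kappa+1/\kappa\ge2$ gives $\kappa\le\lambda-1+1/\lambda$, so $t^1\ge0$. The output $z=0$ therefore determines both thresholds. Lemma~\ref{lem:plain} and Theorem~\ref{thm:main} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
The tables in question form a compact set, so the first claim is Theorem~\ref{thm:main}.

For the lower bound on $\got$, take a small $\xi>0$ and set
\[
u=\frac{1-\lambda\xi}{\lambda+1},\qquad
t^1=\begin{bmatrix}0&u\\u&1+\xi\end{bmatrix},\qquad
t^0=\begin{bmatrix}1&1-u\\1-u&-\xi\end{bmatrix}.
\]
These matrices pass the test of Lemma~\ref{lem:test} and define a passive table. Direct calculation gives
\[
P^1(1,1)=P^0(0,1)=P^0(1,0)=\grr+\frac{\lambda^2(\lambda-1)}{(\lambda+1)^3}\,\xi ,
\]
and $P^0(0,0)$ is larger. Hence $\got>\grr$.

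For the upper bound, suppose a passive table has accuracy at least $\lambda/(\lambda+1)$. Then $P^1(1,1)\ge\lambda P^1(0,1)$ and $P^0(0,1)\ge\lambda P^0(1,1)$, so $R^1(0,1)=R^0(1,1)=0$. If row $a$ of $t^z$ had a negative entry, then \eqref{eq:test} would make the other entry more than $\lambda$ times as large in absolute value, and $R^z(a,1)$ would be positive. So row $0$ of $t^1$ and row $1$ of $t^0$ vanish. Exchanging the parties shows that column $0$ of $t^1$ vanishes too. Then $t^0(1,0)+t^1(1,0)=0$, whereas this sum must be $1$. Since the maximum defining $\got$ is attained, $\got<\lambda/(\lambda+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
We first find neighbors $x,x'$ and neighbors $y,y'$ on which $F$ depends on both arguments \citep[cf.][]{khurana2014}. Suppose there are none. Choose neighbors $x,x'$ and a point $y$ with $F(x,y)\ne F(x',y)$. For every neighbor $y'$ of $y$, the restriction to $\{x,x'\}\times\{y,y'\}$ depends only on its first argument. Since the cube is connected, $F(x,\cdot)$ and $F(x',\cdot)$ are different constants. By symmetry $F$ also has a constant column, which is impossible.

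Restrict the protocol to such neighbors. Up to relabeling inputs and outputs, it computes AND or XOR with accuracy at least $\gamma$. No passive table does so for AND, by the definition of $\got$. If a passive table did so for XOR, we could average it over the relabelings that preserve XOR. By convexity, this would give a passive XOR table with the same accuracy on all inputs, and that accuracy would be at least
\[
\gamma>\grr>\frac{\lambda^2+1}{(\lambda+1)^2},
\]
contradicting Remark~\ref{rem:xor}.

The table of a computationally private protocol is private up to a negligible term. By compactness, its distance from the private tables of accuracy at least $\gamma$ tends to zero. The proof of Theorem~\ref{thm:main} applies on a neighborhood of that set, and gives OT.
\end{proof}

\end{document}
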